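\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Up}{\Upsilon}
\newcommand{\U}{{\rm U}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\rk}{{\rm rank}\,}
\newcommand{\gr}{{\rm gr}\,}
\newcommand{\Hom}{{\rm Hom}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
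\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{\Large\bf Spectral decomposition for coideal subalgebras\\
in quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $0<q<1$ and let $\B$ be the coideal subalgebra of split type in an
untwisted quantum affine algebra. In type $A$ this is the orthogonal twisted
$q$-Yangian. We construct the regular representation of $\B$ and prove that it
is a direct integral of finite-dimensional irreducible representations. This
gives a Plancherel theorem for $\B$. We deduce that the Hilbert space completion
of every integrable highest weight module, of any level, is such a direct integral
with respect to the same measure. The multiplicities are finite, and we find them
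for large highest weights. We also show that the trivial representation of $\B$
is square integrable and compute its Plancherel mass as a product over the
positive roots.
\end{abstract}

\section{Introduction}\label{sec:int}

Let $\g$ be a complex simple Lie algebra and let $\mathfrak k$ be the fixed point
subalgebra of an involution. The quantum counterpart of $\U(\mathfrak k)$ is a
{\it coideal subalgebra\/} of $\U_q(\g)$; see Noumi~\cite{n} and Letzter~\cite{l}.
For real positive $q$ it can be chosen stable under the $*$-operation of the
compact form. Every finite-dimensional irreducible $\U_q(\g)$-module is then an
orthogonal sum of irreducible modules over the coideal. Harmonic analysis on
quantum symmetric spaces starts from this fact.

Affine analogs for the orthogonal and symplectic pairs, the {\it twisted
$q$-Yangians\/}, were introduced by Molev, Ragoucy and Sorba~\cite{mrs}.
Kolb~\cite{k} extended the theory to symmetrizable Kac--Moody algebras.
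We shall be concerned with the coideal $\B\subset\U_q(\wh\g)$ of {\it split type\/},
which corresponds to the Chevalley involution of an untwisted affine algebra
$\wh\g$. For $\g=\sll_N$ it is the $\sll_N$ version of the twisted $q$-Yangian
$\Y^{\rm tw}_q(\mathfrak o_N)$; see \cite[Section~11]{k} and Lu~\cite{lu}.
For $N=2$ it is the $q$-Onsager algebra.

The algebra $\B$ has many finite-dimensional representations. They come from the
modules of level zero over $\U_q(\wh\g)$ and, in type $A$, from the evaluation
homomorphism of \cite{mrs}. The integrable highest weight modules $V(\La)$ of
positive level are infinite-dimensional. However, as was observed in
\cite[Section~3.3]{mrs}, the central charge does not enter the relations of the
twisted $q$-Yangian. So the level does not prevent $V(\La)$ from breaking up into
finite-dimensional pieces over $\B$, and one may ask whether it does.

Decompositions of this kind are predicted by the theory of solvable lattice
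models. For tensor products of a highest and a lowest weight module this is the
particle picture of Davies, Foda, Jimbo, Miwa and Nakayashiki~\cite{dfjmn}.
For the half-infinite XXZ chain, Jimbo, Kedem, Kojima, Konno and Miwa~\cite{jkkkm}
found a boundary vacuum in the level one modules over $\U_q(\wh\sll_2)$ and created
excited states from it by vertex operators. Baseilhac and Belliard~\cite{bb}
related this chain to the $q$-Onsager algebra. Completeness of the states is not
proved in these papers. Moreover, a vacuum need not exist. For $\g=\sll_N$ with
$N\geq3$ no module of odd level has a one-dimensional constituent; see
Example~\ref{ex:odd}. At $q=1$, finite-dimensional quotients of the basic
representation over the fixed point subalgebra were studied by K\"onig~\cite{ko}.

Our first main result is a Plancherel theorem for $\B$, valid for all $\g$ and all
$0<q<1$. We construct the regular representation of $\B$, which is a limit of the
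modules $V(\La)$ and carries a finite trace. We prove that it is a direct integral
of {\it finite-dimensional\/} irreducible $*$-representations $\pi$ with respect to
a finite measure $\mu$ (Theorem~\ref{thm:pl}).

The second is the branching theorem. For every dominant integral weight $\La$
the Hilbert space completion of $V(\La)$ decomposes over $\B$ as
\begin{equation}\label{main}
\ov V(\La)\cong\int^{\oplus}\pi^{\oplus m_\La(\pi)}\,d\mu(\pi),
\qquad m_\La(\pi)\leq\dim\pi<\infty,
\end{equation}
with the same measure $\mu$. The multiplicity of a given $\pi$ is explicit for large
$\La$ (Theorem~\ref{thm:br}). The link between the two results is the
square integrability of the trivial representation, whose mass we compute
(Theorem~\ref{thm:triv}).

The proof uses neither vertex operators nor a classification of finite-dimensional
modules. In the regular representation the spectral projections of the generators
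have traces of order $q^{a^2}$ beyond the $a$-th eigenvalue. We show that
$e^{Ca}$ linear conditions, each of about this codimension, force a vector to
generate a module on which the generators have finite spectrum. Almost all vectors
satisfy these conditions for large $a$. A growth estimate then produces a
polynomial identity and rules out type II.

Several ingredients have known sources. Our model for $\B$ is the star product of
Kolb and Yakimov~\cite{ky1,ky2}, whose relation to $q$-Hermite polynomials was found
by Casper, Kolb and Yakimov~\cite{cky}. It is formally the deformed Gaussian model
of Bo\.zejko and Speicher~\cite{bs}, with parameters outside their range. The limit
inner product is the split case of the form of Bao and Wang~\cite{bw}. The invariant
vector of Theorem~\ref{thm:triv} is a version of the quasi $K$-matrix \cite{bk,bw},
which was factorized in finite type by Dobson and Kolb~\cite{dk} and by Wang and
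Zhang~\cite{wz}. Commuting imaginary root vectors in $\B$ appear in the work of
Baseilhac and Kolb~\cite{bak} and of Lu and Wang~\cite{lw}. Section~\ref{sec:bc} adapts
the finiteness argument for Weyl modules of Chari and Pressley~\cite{cp2}. The use of
a commutative subalgebra of maximal growth goes back to Borho and Kraft~\cite{bok}.

We do not find the density of $\mu$, and the symplectic twisted $q$-Yangian is not
covered. These problems are discussed in Section~\ref{subsec:com}.

\section{Coideal subalgebras of $\U_q(\wh\g)$}\label{sec:cs}

We fix a real number $0<q<1$. Let $\al_i$, $i\in I=\{0,1,\dots,n\}$, be the simple
roots of $\wh\g$. Let $Q$ be the root lattice, $Q_+$ its positive cone and $\de$ the basic
imaginary root. The invariant form is normalized by $(\al,\al)=2$ for short roots, and
$(\rho,\al_i)=(\al_i,\al_i)/2$. For a real root $\be$ set $q_\be=q^{(\be,\be)/2}$.
We write $q_i=q_{\al_i}$ and $[k]_i=(q_i^k-q_i^{-k})/(q_i-q_i^{-1})$.

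The {\it degree\/} of $\nu=\sum\nu_i\al_i$ is $\deg\nu=\sum\nu_i$, and $h=\deg\de$.
The {\it charge\/} is the linear function $\chi$ on $Q$ with $\chi(\de)=0$ and
$\chi(\al_i)=1$ for $i\ne0$. Thus $1\leq|\chi(\al_i)|<h$ for all $i\in I$.
The letter $C$ denotes positive constants which depend only on $\g$ and $q$ and may
change from line to line.

\subsection{Generators and the Fock space}\label{subsec:fock}

Let $E_i,F_i,K_i^{\pm1}$ be the usual generators of $\U_q(\wh\g)$, and put
$f_i=(q_i^{-1}-q_i)^{1/2}F_i$ and $f_i^*=(q_i^{-1}-q_i)^{1/2}K_iE_i$. Then
\begin{equation}\label{rel}
K_if_j=q^{-(\al_i,\al_j)}f_jK_i,\qquad
f_i^*f_j-q^{-(\al_i,\al_j)}f_jf_i^*=\de_{ij}(1-K_i^2).
\end{equation}
Together with $K_i^*=K_i$ this notation defines the compact $*$-structure. We use the
coproduct which commutes with $*$ and is given by $\Delta(K_i)=K_i\ot K_i$ and
$\Delta(f_i)=f_i\ot K_i+1\ot f_i$. The counit is denoted by $\ve$.
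For a dominant integral weight $\La$ the irreducible module $V(\La)$ has an invariant
inner product. Its highest vector $v_\La$ is taken of norm one, and
$K_iv_\La=q^{(\La,\al_i)}v_\La$.

\begin{defin}
The algebra $\B$ is the subalgebra of $\U_q(\wh\g)$ generated by the self-adjoint
elements $b_i=f_i+f_i^*$, $i\in I$.
\end{defin}

It is a coideal, since $\Delta(b_i)=b_i\ot K_i+1\ot b_i$. The conventions of
\cite{k,mrs} differ from these by a rescaling of the generators and by the choice of
coproduct.

Let $\f=\bigoplus_{\nu\in Q_+}\f_\nu$ be the subalgebra generated by the $f_i$, where
$f_i$ has weight $\al_i$. We write $|x|=\nu$ for $x\in\f_\nu$ and call such elements
homogeneous. This is the algebra of \cite[Chapter~1]{lus} with $v=q^{-1}$.
It has a homomorphism
\begin{equation*}
r:\f\to\f\ot\f,\qquad r(x)=\sum x'\ot x'',\qquad r(f_i)=f_i\ot1+1\ot f_i,
\end{equation*}
for the product $(x_1\ot x_2)(y_1\ot y_2)=q^{-(|x_2|,|y_1|)}x_1y_1\ot x_2y_2$. It also has
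a symmetric bilinear form with $(1,1)=1$, $(f_i,f_j)=\de_{ij}$ and
$(x,yz)=(r(x),y\ot z)$. The form is positive definite on the real span of the
monomials. We denote the associated inner product by $\langle\ ,\ \rangle$ and the
completion by $\ov\f$. The anti-automorphism $\si$ of $\f$ fixing all $f_i$ is an isometry.

Let $L_i$ and $R_i=\si L_i\si$ be the operators of left and right multiplication by $f_i$.
Their adjoints are the usual twisted derivations, and
\begin{equation}\label{boson}
L_i^*L_j-q^{-(\al_i,\al_j)}L_jL_i^*=\de_{ij}.
\end{equation}
Identify with $\f$ the Verma module whose highest vector has $K_i$-eigenvalues $\kappa_i$.
By \eqref{rel} the element $f_i^*$ acts on $\f_\nu$ as
$L_i^*-\kappa_i^2q^{-(\al_i,\nu-\al_i)}R_i^*$. We may set all $\kappa_i=0$. This makes $\f$
a module over the subalgebra generated by $f_i,f_i^*,K_i$, which we call the {\it Fock
space\/}. In this module $K_i=0$ and $b_i$ acts as $L_i+L_i^*$.

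If some monomials in the $f_i$ form a basis of $\f$, then the same monomials in the
$b_i$ form a basis of $\B$ \cite[Proposition~6.2]{k}. Hence the map $b\mapsto b\cdot1$ is
a linear isomorphism $\B\to\f$. We denote its inverse by $W$. It preserves the
filtrations by degree and the gradings by $Q/2Q$.

\begin{lem}\label{lem:wick}
For $x,y\in\f$ we have the Wick formula
\begin{equation}\label{wick}
W(x)W(y)=\sum(\si x'',y')\,W(x'y'').
\end{equation}
In particular, $W(x)\,b_i=W(xf_i+R_i^*x)$.
\end{lem}

\begin{proof}
Let $L(x)$ and $L^*(x)$ be the images of $x$ under the homomorphisms $f_i\mapsto L_i$ and
$f_i\mapsto L_i^*$. Then $L^*(x)y=\sum(\si x,y')y''$. Set $w(x)=\sum L(x')L^*(x'')$. Since
$L_i^*L(x')=L(L_i^*x')+q^{-(\al_i,|x'|)}L(x')L_i^*$, we get
\begin{equation*}
(L_i+L_i^*)\,w(x)=w(f_ix)+w(L_i^*x).
\end{equation*}
By induction on the degree, $w(x)$ is the action of an element of $\B$. This element is
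$W(x)$, because $w(x)1=x$. It remains to apply $w(x)$ to $y$.
\end{proof}

\subsection{Root vectors}\label{subsec:rv}

Choose positive numbers $a_0,\dots,a_n$ which are linearly independent over
$\mathbb Q$. The {\it slope\/} of a nonzero $\nu\in Q_+$ is $\chi(\nu)/\sum\nu_ia_i$.
The slope of a sum is a weighted mean of the slopes of the summands. Weights with the
same nonzero slope are proportional. We order the positive roots by decreasing slope.
This is the convex order attached to a reduced expression of the translation by the sum
of the fundamental coweights of $\g$.

Let $f_\be$ be the corresponding real root vectors, rescaled by positive factors to have
norm one. For $i\ne0$ put $f^+_{i,m}=f_{m\de+\al_i}$ and $f^-_{i,m}=f_{m\de-\al_i}$, and define
$g_{i,m}\in\f_{m\de}$ by
\begin{equation}\label{gdef}
\sum_{m\geq0}R_i^*(f^+_{i,m})\,u^m=\exp\sum_{m\geq1}g_{i,m}u^m.
\end{equation}
Up to scalar and Cartan factors, $f^\pm_{i,m}$ and $g_{i,m}$ are Drinfeld generators.
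Let $\f^0$ be the subalgebra generated by the $g_{i,m}$, and let $\f^s=\C[f_\be]$ if $\be$
is a real root of slope $s$. We shall use the following known properties; see
Beck~\cite{b1,b2}, Damiani~\cite{d1}, Beck, Chari and Pressley~\cite{bcp}, and Beck and
Nakajima~\cite[Section~3]{bn}. They hold for our $q$, which is not a root of unity.

\begin{itemize}
\item[(R1)] The algebra $\f^0$ is the polynomial algebra in the $g_{i,m}$. Multiplication
in the order of decreasing slopes is an isometric isomorphism $\bigotimes_s\f^s\to\f$.
In particular, $\dim\f_{\leq D}\leq e^{C\sqrt D}$, where the subscript bounds the degree.

\item[(R2)] Let $r_s:\f^s\to\f^s\ot\f^s$ be the homomorphism for which $f_\be$, respectively
each $g_{i,m}$, is primitive. For $x\in\f^s$ the difference $r(x)-r_s(x)$ is a sum of terms
$x'\ot x''$ in which $x'$ has slope less than $s$ and $x''$ has slope greater than $s$.

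\item[(R3)] We have
\begin{gather}
f^+_{i,k+1}f^+_{i,l}-q_i^{-2}f^+_{i,l}f^+_{i,k+1}
=q_i^{-2}f^+_{i,k}f^+_{i,l+1}-f^+_{i,l+1}f^+_{i,k},\label{dr}\\
(g_{i,m},g_{j,m})=\pm\frac{q^{-m(\al_i,\al_j)}-q^{m(\al_i,\al_j)}}{m},\label{gram}
\end{gather}
with the plus sign if $i=j$ or $m$ is even.

\item[(R4)] The products
\begin{equation*}
(f^-_{i,1})^m f_i^{m+1},\qquad (f^-_{i,1})^{m+1}f_i^{m},\qquad (f^-_{i,1})^mf_i^m
\end{equation*}
are nonzero multiples of $f^+_{i,m}$, $f^-_{i,m+1}$ and $g_{i,m}$, respectively, modulo ordered
monomials in the $f^\pm_{i,k}$ and $g_{i,k}$ with at least two factors. This is a part of the
quantum Garland identity; see \cite[Lemma~5.1]{cp1} and \cite[Section~2]{bcp}.

\item[(R5)] Let $S\geq1$. A real root vector of positive charge and of degree at least $CS$ is a
polynomial in the $f^+_{i,k}$ with $k>S$. The same holds for negative charge with the $f^-_{i,k}$.
\end{itemize}
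To obtain (R5), recall that a real root vector is, up to a Cartan factor, a polynomial in the
Drinfeld generators of the corresponding sign \cite[Section~9]{d2}. The braid operator of the
above translation, or its inverse, raises the loop index of these generators by one. It takes
$f_\be$ to a multiple of $f_{\be+|\chi(\be)|\de}$, and all real root vectors arise in this way from
finitely many.

Introduce the numbers
\begin{equation*}
\ga_\nu=-(-1)^{\deg\nu}q^{(\rho,\nu)-(\nu,\nu)/2},\qquad
c_k(\be)=\frac{q_\be^{-2k}-1}{q_\be^{-2}-1}.
\end{equation*}
For $g$ in the span of $g_{1,m},\dots,g_{n,m}$ let $\partial_g$ be the derivation of $\f^0$ with
$\partial_g\,g_{j,l}=(g,g_{j,l})$. By (R2) we have $\|f_\be^k\|^2=c_1(\be)\cdots c_k(\be)$, and $\f^0$ is
the symmetric Fock space over the span of the $g_{i,m}$.

\begin{lem}\label{lem:prod}
If $x\in\f^s$ and $y$ is a product of root vectors of slopes less than $s$, then
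$W(x)W(y)=W(xy)$. Furthermore,
\begin{align}
W(f_\be)W(f_\be^k)&=W(f_\be^{k+1})+\ga_\be\,c_k(\be)\,W(f_\be^{k-1}),\label{wreal}\\
W(g)W(y)&=W(gy+\ga_{m\de}\,\partial_gy)\label{wim}
\end{align}
for $g$ as above and $y\in\f^0$. In particular, the elements $W(g_{i,m})$ commute.
\end{lem}

\begin{proof}
A term of \eqref{wick} other than $W(xy)$ requires $|x''|=|y'|\ne0$. For $x\in\f^s$ the slope of
$x''$ is at least $s$. In the first case the slope of $y'$ is less than $s$, so there are no such
terms. If $y\in\f^s$, then only $r_s(x)$ and $r_s(y)$ contribute. It therefore remains to prove that
\begin{equation}\label{sig}
(\si x,y)=\ga_\nu(x,y)
\end{equation}
for a root vector $x\in\f_\nu$ of slope $s$ and any $y\in\f^s$.

The antipode of $\f$ acts on $\f_\nu$ as $-\ga_\nu\si$. Apply $\si$ to the identity which defines
the antipode on $x$. We find that $\si x-\ga_\nu x$ is a linear combination of products
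$x''\si(x')$ with $x''$ of slope greater than $s$. These products are orthogonal to $\f^s$ by (R2),
and \eqref{sig} follows.
\end{proof}

\section{Regular representation}\label{sec:reg}

\subsection{The trace}\label{subsec:tr}

The operators $L_i+L_i^*$ are not essentially self-adjoint on $\f$, so we have to choose
extensions. Let $J$ be the restriction of $L_i+L_i^*$ to $\C[f_i]$. It is the Jacobi operator of the
$q^{-1}$-Hermite polynomials with base $q_i^2$. Set
\begin{equation}\label{mass}
\la_{i,k}=(1-q_i^2)^{1/2}[k]_i,\qquad
w_{i,k}=\frac{q_i^{k^2}(q_i^k+q_i^{-k})}{\sum_{j\in\Z}q_i^{j^2-j}},\qquad k\in\Z.
\end{equation}
We use a theorem of Ismail and Masson~\cite[Section~6]{im}. For each $\epsilon\in\Z/2$, the measure
with masses $w_{i,k}$ at the points $\la_{i,k}$, $k\equiv\epsilon$, is an orthogonality measure for these
polynomials, and they are dense in its $L^2$ space. Equivalently, the spaces $\ker(J^*-\la_{i,k})$ with
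$k\equiv\epsilon$ are mutually orthogonal lines which span the completion of $\C[f_i]$, and the
projection of $1$ to the $k$-th line has squared norm $w_{i,k}$. Let $J_\epsilon$ be the self-adjoint
extension of $J$ with these eigenlines.

Put $\Pi=(\Z/2)^I$. For a weight $\nu$ let $\ov\nu\in\Pi$ have the components
$\langle\nu,\al_i^\vee\rangle$ modulo $2$. Define
\begin{equation*}
\Hc=\ov\f\ot\ell^2(\Pi),\qquad \Omega=\sum_{\varpi\in\Pi}1\ot\varpi.
\end{equation*}
For $x\in\f_\nu$ we say that $x\ot\varpi$ has {\it right parity\/} $\varpi$ and {\it left parity\/}
$\varpi+\ov\nu$. By \eqref{boson} multiplication is an isometric isomorphism
\begin{equation}\label{split}
\C[f_i]\ot\ker L_i^*\to\f,
\end{equation}
and $L_i$ does not change the $i$-th component of the left parity. We extend $b_i$ to the
self-adjoint operator on $\Hc$ which equals $J_\epsilon\ot1$ where this component is $\epsilon$.
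Let $e_{i,k}$ be its spectral projection for the eigenvalue $\la_{i,k}$. Thus,
\begin{equation}\label{range}
\begin{gathered}
\xi\in e_{i,k}\Hc\quad\text{if and only if the $i$-th left parity of $\xi$ is $k$ and}\\
\langle\xi,(b_i-\la_{i,k})\eta\rangle=0\quad\text{for all}\quad\eta\in\f\ot\ell^2(\Pi).
\end{gathered}
\end{equation}
The unitary involution $x\ot\varpi\mapsto\si x\ot(\varpi+\ov\nu)$ fixes $\Omega$ and interchanges the two
parities. Let $b_i^\circ$ and $e^\circ_{i,k}$ be the conjugates of $b_i$ and $e_{i,k}$ by this involution. Then
\begin{equation*}
b_i^\circ(x\ot\varpi)=(R_i+R_i^*)x\ot(\varpi+\ov\al_i).
\end{equation*}

Denote by $\U_i$ the subalgebra generated by $f_i,f_i^*,K_i^{\pm1}$, and by $V_m$ its irreducible
module with highest weight $m\geq0$.

\begin{lem}\label{lem:sl2}
The space $\ker L_i^*$ is a unitary $\U_i$-module, with $f_i,f_i^*,K_i$ acting by operators $Y,Y^*,K$
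such that $Ku=q^{-(\al_i,|u|)}u$ and, in terms of \eqref{split},
\begin{equation}\label{right}
R_i=L_i\ot K+1\ot Y.
\end{equation}
It is an orthogonal sum of graded submodules isomorphic to the $V_m$. The eigenvalues of
$\la_{i,k}K_i+f_i+f_i^*$ on $V_m$ have the form $\la_{i,l}$ with $|l-k|\leq m$ and $l\equiv k+m$ modulo $2$.
\end{lem}

\begin{proof}
If $L_i^*u=0$, then $L_i^*$ also kills $Yu=uf_i-f_iKu$. This gives \eqref{right} and $KY=q_i^{-2}YK$.
Substituting \eqref{right} into $R_i^*R_i-q_i^{-2}R_iR_i^*=1$ we get $Y^*Y-q_i^{-2}YY^*=1-K^2$.
The operator $Y^*$ is locally nilpotent. So $\ker L_i^*$ is an orthogonal sum of unitary highest
weight modules with integer weights, and these are the $V_m$.

The last statement is due to Koornwinder~\cite{koo}. On $V_1$ the eigenvalues are $\la_{i,k\pm1}$, as one
sees from the trace and the determinant. The formula for $\Delta(b_i)$ extends this by induction to
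$V_1^{\ot m}$, which contains $V_m$.
\end{proof}

\begin{lem}\label{lem:comm}
All projections $e_{i,k}$ commute with all $e^\circ_{j,l}$. If $x\in\C[f_i]\ot V$, where $V\subset\ker L_i^*$ is a
sum of modules with highest weights at most $m$, then
\begin{equation}\label{band}
e_{i,k}\,e^\circ_{i,l}\,(x\ot\varpi)=0\qquad\text{for}\quad|k|>|l|+m.
\end{equation}
\end{lem}

\begin{proof}
Let $i\ne j$. The operators $L_i,L_i^*$ commute with $R_j,R_j^*$. Hence $\Hc$ is an orthogonal sum of
subspaces spanned by the vectors $f_i^auf_j^c\ot(\varpi+c\,\ov\al_j)$, $a,c\geq0$, where $u$ is homogeneous and
$L_i^*u=R_j^*u=0$. On such a subspace the $i$-th left parity and the $j$-th right parity are constant. So
$b_i$ and $b_j^\circ$ act there on different tensor factors.

Let $i=j$. Now $\Hc$ is an orthogonal sum of the completions of spaces $\C[f_i]\ot V_m\ot\omega$, where
$\omega\in\ell^2(\Pi)$ is an eigenvector of the translation by $\ov\al_i$ supported on one orbit. The $i$-th left
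and right parities of such a space are constants $\epsilon$ and $\epsilon+m$. By \eqref{right},
\begin{equation*}
b_i^\circ=\pm\big(J\ot K+1\ot(Y+Y^*)\big)
\end{equation*}
on this space. Take an eigenvector of $J_\epsilon$ with eigenvalue $\la_{i,k}$, and tensor it with an eigenvector
of $\la_{i,k}K+Y+Y^*$ with eigenvalue $\la_{i,l}$ and with $\omega$. By Lemma~\ref{lem:sl2} we have
$l\equiv\epsilon+m$. The right-hand version of \eqref{range} shows that the resulting vector lies in the range of
$e^\circ_{i,\pm l}$. We obtain an orthogonal basis of joint eigenvectors, with $|l-k|\leq m$.
\end{proof}

Let $\M$ be the von Neumann algebra generated by the $e_{i,k}$. It contains the projection $P_\varpi$ onto the
vectors of left parity $\varpi$. We refer to \cite{t} for the standard facts on finite von Neumann algebras.
In particular, the closed densely defined operators affiliated with such an algebra form a $*$-algebra, and
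the left and right supports of each of them have equal traces.

\begin{prop}\label{prop:trace}
The functional $\tau(a)=\langle\Omega,a\Omega\rangle$ is a faithful normal trace on $\M$, and
$\tau(e_{i,k})=2^nw_{i,k}$. We have $\Hc=L^2(\M,\tau)$, where $e^\circ_{i,k}$ is the right multiplication by $e_{i,k}$.
The operators $b_i$ define a $*$-homomorphism from $\B$ to the algebra of operators affiliated with $\M$, and
$W(x)P_\varpi\Omega=x\ot\varpi$.
\end{prop}

\begin{proof}
The closure of $\M\Omega$ contains the vectors $1\ot\varpi$ and reduces the $b_i$. So it contains all $x\ot\varpi$,
and $\Omega$ is cyclic for $\M$. By symmetry $\Omega$ is cyclic for the algebra generated by the $e^\circ_{i,k}$.
By Lemma~\ref{lem:comm} it is therefore separating for $\M$.

Both $b_i$ and $b_i^\circ$ act as $J_\epsilon$ on the completion of $\C[f_i]\ot\sum_{\varpi_i=\epsilon}\varpi$. This gives
the value of $\tau(e_{i,k})$ and the equality $e\Omega=e^\circ\Omega$ for $e=e_{i,k}$. Hence $ae\Omega=e^\circ a\Omega$ for
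$a\in\M$, and
\begin{equation*}
\tau(ae)=\langle e^\circ\Omega,a\Omega\rangle=\tau(ea).
\end{equation*}
Thus $\tau$ is a trace. Finally, a noncommutative polynomial in the affiliated operators $b_i$ acts on
$1\ot\varpi$ as it does in the Fock space. If it is a relation of $\B$, then it kills the separating vector $\Omega$
and so vanishes.
\end{proof}

We call $\Hc$ the {\it regular representation\/} of $\B$.

\subsection{The trivial representation}\label{subsec:triv}

Consider the functional $\vp(x)=\ve(W(x))$ on $\f$, and define $\Up_\nu\in\f_\nu$ by $(\Up_\nu,x)=\vp(x)$ for
$x\in\f_\nu$. The grading by $Q/2Q$ shows that $\Up_\nu=0$ unless $\nu\in2Q$. Put $p=q^{(\rho,\de)}$ and
$(z;y)_\infty=\prod_{k\geq0}(1-zy^k)$. For $m\geq1$ introduce the matrix and the column
\begin{equation*}
A_m=\big(q^{-2m(\al_i,\al_j)}-q^{2m(\al_i,\al_j)}\big)_{i,j=1}^n,\qquad
u_m=\big((q_i^{-m}-q_i^m)^2\big)_{i=1}^n.
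\end{equation*}

\begin{thm}\label{thm:triv}
The series $\Up=\sum_\nu\Up_\nu$ converges in $\ov\f$, and
\begin{equation}\label{norm}
\|\Up\|^2=\prod_{\be}\frac{(q^{2(\rho,\be)}q_\be^2;q_\be^4)_\infty}{(q^{2(\rho,\be)};q_\be^4)_\infty}\
\prod_{m\geq1}(1-p^{2m})^{-n/2}\exp\frac{p^{2m}\,u_m^tA_m^{-1}u_m}{2m\,(1-p^{2m})},
\end{equation}
where $\be$ runs over the positive real roots.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:prod} the functional $\vp$ is multiplicative on ordered products. By (R1) its squared norm
is therefore the product of the squared norms of its restrictions to the $\f^s$.

A real root does not lie in $2Q$, so $\vp(f_\be)=0$. Applying $\ve$ to \eqref{wreal} we get
$\vp(f_\be^{k+1})=-\ga_\be\,c_k(\be)\,\vp(f_\be^{k-1})$. The factor corresponding to $\be$ is thus
\begin{equation*}
\sum_{k\geq0}\ga_\be^{2k}\prod_{j=1}^k\frac{c_{2j-1}(\be)}{c_{2j}(\be)}
=\sum_{k\geq0}q^{2k(\rho,\be)}\prod_{j=1}^k\frac{1-q_\be^{4j-2}}{1-q_\be^{4j}}.
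\end{equation*}
The $q$-binomial theorem brings it to the form given in \eqref{norm}.

Put $t=(-1)^hp$, so that $\ga_{m\de}=-t^m$ and $\ga_{m\de+\al_i}=t^m$. Let $g^{(m)}$ lie in the span of
$g_{1,m},\dots,g_{n,m}$. Relation \eqref{wim} gives the identity of formal series
\begin{equation}\label{gauss}
\vp\Big(\exp\sum_mg^{(m)}\Big)=\exp\sum_m\Big(\vp(g^{(m)})+\frac{t^m}{2}\,(g^{(m)},g^{(m)})\Big).
\end{equation}
For a real unit vector $g$ in this span, Mehler's formula for the Hermite polynomials now yields
\begin{equation*}
\sum_{k\geq0}\frac{\vp(g^k)^2}{k!}=(1-t^{2m})^{-1/2}\exp\frac{\vp(g)^2}{1-t^m}.
\end{equation*}
The factor corresponding to $\f^0$ is the product of these expressions over all $m$ and over orthonormal
bases. Since $\vp(g_{i,m})=0$ for odd $m$, it remains to find $\vp(g_{i,2m})$.

Fix $i\ne0$ and $m\geq1$, and set $\phi_j=\vp(f^+_{i,m+j}f^+_{i,m-j})$. Then $\phi_0=-t^m$ by \eqref{wreal}.
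For $j<0$ the product is ordered, so $\phi_j=0$. Relation \eqref{dr} gives $\phi_1=(q_i^{-2}-1)\phi_0$ and
$\phi_j=q_i^{-2}\phi_{j-1}$ for $j\geq2$. Since $\ve(W(x)b_i)=0$, Lemma~\ref{lem:wick} implies
\begin{equation*}
\vp(R_i^*f^+_{i,2m})=-\phi_m=(1-q_i^2)\,q_i^{-2m}t^m.
\end{equation*}
So $\vp$ takes the series \eqref{gdef} to $(1-tu^2)/(1-q_i^{-2}tu^2)$. Comparing this with \eqref{gauss} and using
\eqref{gram}, we find
\begin{equation*}
\vp(g_{i,2m})=\frac{t^m}{2m}\,(q_i^{-m}-q_i^m)^2.
\end{equation*}
The Gram matrix of the $g_{i,2m}$ is $A_m/2m$, and \eqref{norm} follows.

The product over the real roots converges because $\sum_\be q^{2(\rho,\be)}<\infty$. Divide the entry $(i,j)$ of
$A_m$ by $q_i^{-2m}q_j^{-2m}$. The resulting matrix tends to the identity as $m\to\infty$. Hence
$u_m^tA_m^{-1}u_m\to n$, and the second product converges as well.
\end{proof}

\begin{example}
For the $q$-Onsager algebra we have $p=q^2$ and
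\begin{equation*}
\|\Up\|^2=\prod_{m\geq1}\frac{(q^{4m};q^4)_\infty^2}{(q^{4m-2};q^4)_\infty^2\,(1-q^{4m})^{1/2}}\,
\exp\frac{q^{4m}(1-q^{2m})^4}{2m\,(1-q^{4m})(1-q^{8m})}.
\end{equation*}
\end{example}

\subsection{Highest weight modules}\label{subsec:hw}

The module $V(\La)$ is an orthogonal sum of finite-dimensional $\U_i$-modules. So $b_i$ is essentially
self-adjoint on it. By Lemma~\ref{lem:sl2} its eigenvalues have the form $\la_{i,k}$, and an eigenvector for
$\la_{i,k}$ only involves weights $\nu$ with $\ov\nu_i\equiv k$.

\begin{prop}\label{prop:emb}
Put $\varpi=\ov\La$. The map $x\ot\varpi\mapsto W(x)v_\La$ extends to a bounded operator
$T:\ov\f\ot\varpi\to\ov V(\La)$ with dense range, which intertwines the spectral projections of the $b_i$.
Moreover,
\begin{equation}\label{dens}
T^*v_\La=\sum_\nu q^{(\La,\nu)}\,\Up_\nu\ot\varpi.
\end{equation}
\end{prop}

\begin{proof}
The elements $f_i,f_i^*,K_i$ act on the tensor product $\f\ot V(\La)$ through $\Delta$, and again $K_i=0$.
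The unit vector $1\ot v_\La$ is killed by all $f_i^*$. By \eqref{rel} the map $\iota:x\mapsto x\cdot(1\ot v_\La)$ is
an isometry $\f\to\f\ot V(\La)$ commuting with $f_i$ and $f_i^*$. Pair the first tensor factor with $\Up$.
For $b\in\B$ this takes $\iota(b\cdot1)$ to
\begin{equation*}
(\ve\ot{\rm id})\Delta(b)\,v_\La=b\,v_\La.
\end{equation*}
Thus $T$ is bounded by $\|\Up\|$. Its range contains $V(\La)$, since $W(x)v_\La$ equals $xv_\La$ up to terms of
smaller degree. For $x\in\f_\nu$ the component of $\iota(x)$ in $\f\ot v_\La$ is $q^{(\La,\nu)}x\ot v_\La$. This
proves \eqref{dens}.

Let $v\in V(\La)$ satisfy $b_iv=\la_{i,k}v$. The operator $T$ commutes with $b_i$ on $\f\ot\varpi$. It takes a vector
of left parity $\varpi'$ to a sum of vectors of weights $\nu$ with $\ov\nu=\varpi'$. Hence $T^*v$ satisfies both
conditions in \eqref{range}. So $T^*$, and with it $T$, intertwines the spectral projections.
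\end{proof}

\section{Modules of bounded charge}\label{sec:bc}

This section deals with the algebra $\f$ only. We first relate the charge to the powers of the generators.

\begin{lem}\label{lem:perp}
Let $a\geq1$. Suppose that a nonzero $x\in\f_\nu$ is orthogonal to $f_i^a\f+\f f_i^a$ for all $i\in I$. Then
$|\chi(\nu)|\leq Ca$. For each $i$ we have $x\in\C[f_i]\ot V$, where $V\subset\ker L_i^*$ is a sum of modules with
highest weights at most $Ca$.
\end{lem}

\begin{proof}
Fix $i$ and put $X=L_i^*\ot K$ and $Z=1\ot Y^*$. These operators commute up to a power of $q$. By assumption
and \eqref{right}, $X^ax=0$ and $(X+Z)^ax=0$. If $k\geq a$, the second relation expresses $X^jZ^kx$ through
similar vectors with the same $j+k$ and smaller $k$. Hence $Z^{2a}x=0$.

Write $x=\sum_{s<a}f_i^s\ot u_s$. The vector $u_s$ has $\U_i$-weight $2s-\langle\nu,\al_i^\vee\rangle$ and is killed by
$(Y^*)^{2a}$. So it lies in a sum of modules $V_m$ with
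\begin{equation*}
0\leq m<6a-\langle\nu,\al_i^\vee\rangle.
\end{equation*}
In particular, $\langle\nu,\al_i^\vee\rangle<6a$ for all $i$. A linear combination of the $\al_i^\vee$ with positive
coefficients vanishes on $Q$. Therefore $|\langle\nu,\al_i^\vee\rangle|\leq Ca$ for all $i$. Both claims follow, since
$\chi$ is a linear combination of the coroots.
\end{proof}

For an integer $S\geq1$ consider the homogeneous elements of positive degree. Let $\mathfrak l_S$ be the left
ideal of $\f$ generated by those whose charge lies outside the open interval $(0,S)$. Let $\mathfrak r_S$ be
the right ideal generated by those whose charge lies outside $(-S,0)$.

\begin{lem}\label{lem:weyl}
Both $\mathfrak l_S$ and $\mathfrak r_S$ contain all homogeneous elements of degree greater than $CS^2$.
\end{lem}

\begin{proof}
Let $m\geq S$. The first product in (R4) lies in $\mathfrak l_S$. An ordered monomial of charge $1$ in the
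$f^\pm_{i,k}$ and $g_{i,k}$ with at least two factors ends with a factor of nonpositive charge. Hence
$f^+_{i,m}\in\mathfrak l_S$. By (R5) every root vector of positive charge and of degree at least $CS$ lies in
$\mathfrak l_S$.

Now take an ordered monomial of positive degree which is not in $\mathfrak l_S$. Its last factor has positive
charge and degree less than $CS$. The other factors have slopes at least as large, so they also have positive
charge and degree at most $CS$. The total charge is less than $S$, so there are fewer than $S$ factors.
This proves the claim for $\mathfrak l_S$. For $\mathfrak r_S$ we use the second product in (R4) and the first
factor of the monomial in the same way.
\end{proof}

For an integer $R\geq1$ let $\mathfrak j_R$ be the left ideal generated by all homogeneous elements whose
charge is at least $R$ in absolute value.

\begin{cor}\label{cor:fg}
The left ideal $\mathfrak j_R$ is generated by those of these elements which have degree at most $CR^2$.
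\end{cor}

\begin{proof}
Put $S=2R+h$. Let $x$ have charge $c$ with $|c|\geq R$ and degree above the bound of Lemma~\ref{lem:weyl}.
By induction on the degree it suffices to write $x$ as a sum of homogeneous products $x_1x_2$, where $x_1$ has
positive degree and the charge of $x_2$ is at least $R$ in absolute value.

If $|c|\geq R+h$, we take the generators $f_i$ for $x_1$. If $R\leq c<R+h$, we use the inclusion
$x\in\si(\mathfrak l_S)$. The charge of $x_1$ is then at most $0$ or at least $S$, so that the charge of $x_2$ is at
least $R$ or less than $-R$. If $-R-h<c\leq-R$, we use $x\in\mathfrak r_S$ similarly.
\end{proof}

\begin{prop}\label{prop:growth}
Let $N\ne0$ be a finitely generated $Q_+$-graded $\f$-module whose charges lie in an interval of length less
than $S$. There exist an integer $d\geq0$, a homogeneous vector $v\in N$ and distinct elements $g_1,\dots,g_d$ among
the $g_{i,m}$ with $m<S$ such that
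\begin{equation*}
\dim N_{\leq D}=O(D^d)
\end{equation*}
and the vectors $g_1^{k_1}\cdots g_d^{k_d}v$ are linearly independent.
\end{prop}

\begin{proof}
Let $N^0$ be the part of $N$ of smallest charge, and let $G=\C[\,g_{i,m}\mid m<S\,]$. Elements of $\f$ of negative
charge, or of charge at least $S$, kill $N^0$. An ordered monomial of charge zero either lies in $\f^0$ or ends
with a factor of negative charge. Also, for $m\geq S$ the third product in (R4) kills $N^0$, so that $g_{i,m}$ acts on
$N^0$ as a polynomial in the $g_{i,k}$ with $k<m$. Thus every element of charge zero acts on $N^0$ as an element
of $G$.

We claim that $N^0$ is finitely generated over $G$. Let $w$ be one of finitely many homogeneous generators of $N$.
Let $x$ be homogeneous of degree greater than $CS^2$ with $0\ne xw\in N^0$. By Lemma~\ref{lem:weyl} we can write
$x=\sum x_1x_2$ with generators $x_1$ of $\mathfrak r_S$. If the charge of $x_1$ is positive or at most $-S$, then
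$x_2w=0$. In the remaining terms $x_1$ has charge zero, and $x_2w\in N^0$ has smaller degree. The claim follows
by induction.

Next, $\f N^0=\f_{\leq CS^2}N^0$. Indeed, an element of larger degree is a sum of products $x_1x_2$ with
generators $x_2$ of $\mathfrak l_S$. We have $x_2N^0\subset N^0$, and induction on the degree applies.

Let $d_0$ be the Krull dimension of the $G$-module $N^0$. We have shown that $\dim(\f N^0)_{\leq D}=O(D^{d_0})$.
For one of the homogeneous generators $v$ of $N^0$ the ring $G/{\rm Ann}\,v$ has dimension $d_0$. Some $d_0$ of the
variables $g_{i,m}$ are algebraically independent in this ring. This proves the proposition for $\f N^0$.

The module $N/\f N^0$ has fewer charges, so we can use induction. We take the larger of the two values of $d$.
If it comes from the quotient, we lift the vector $v$ to $N$.
\end{proof}

\section{Spectral decomposition}\label{sec:sd}

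\subsection{Plancherel theorem}\label{subsec:pl}

We regard the elements of $\B$ as operators affiliated with $\M$. Call a central projection $z\in\M$
{\it bounded\/} if $z\,e_{i,k}=0$ for all but finitely many pairs $(i,k)$.

\begin{prop}\label{prop:bounded}
For each integer $a\geq1$ there is a central projection $z\in\M$ such that $z\,e_{i,k}=0$ for $|k|>Ca$ and
\begin{equation}\label{tail}
\tau(1-z)\leq e^{Ca}q^{a^2}.
\end{equation}
In particular, the supremum of the bounded central projections is $1$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:perp} there is an integer $R\leq Ca$ such that every homogeneous element whose charge is at
least $R$ in absolute value lies in
\begin{equation}\label{sum}
\sum_i\big(f_i^{2a-1}\f+\f f_i^{2a-1}\big).
\end{equation}
Let $D\leq Ca^2$ be the degree bound for $\mathfrak j_R$ from Corollary~\ref{cor:fg}. Consider the left ideal
$\mathfrak a\subset\B$ generated by the elements
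\begin{equation}\label{gens}
\prod_{|k|<a}(b_i-\la_{i,k})\cdot W(y),
\end{equation}
where $i\in I$ and $y$ runs over a homogeneous basis of $\f_{\leq D}$. By (R1) there are at most $e^{Ca}$ of them.

The left support of \eqref{gens} is dominated by $\sum_{|k|\geq a}e_{i,k}$. By \eqref{mass} its trace is at most
$Cq^{a^2-a}$, and the right support has the same trace. Let $e\in\M$ be the projection onto the common kernel of the
elements \eqref{gens}. Then
\begin{equation}\label{ker}
\tau(1-e)\leq e^{Ca}q^{a^2},\qquad\mathfrak a\,e=0,\qquad e\leq\sum_{|l|<a}e_{i,l},
\end{equation}
where the last relation comes from $y=1$.

By \eqref{wick} the components of top degree of the elements of $W^{-1}(\mathfrak a)$ span a left ideal of $\f$.
It contains $f_i^{2a-1}\f_{\leq D}$, and so it contains the part of \eqref{sum} of degree at most $D$. By the choice of
$R$ and $D$ it contains $\mathfrak j_R$. Induction on the degree gives
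\begin{equation}\label{compl}
\B=\mathfrak a+W(\mathfrak j_R^\perp),
\end{equation}
where the orthogonal complement is taken in $\f$.

For homogeneous $y$, one of the elements $y$ and $f_i^{2R}y$ has charge at least $R$ in absolute value. Hence
$\mathfrak j_R$ contains $f_i^{2R}\f+\f f_i^{2R}$. Let $x\in\mathfrak j_R^\perp$. By Lemma~\ref{lem:perp},
relation \eqref{band} and Proposition~\ref{prop:trace},
\begin{equation*}
e_{i,k}\,W(x)\,e_{i,l}=0\qquad\text{for}\quad|k|>|l|+Ca.
\end{equation*}
Together with \eqref{ker} and \eqref{compl} this shows that $e_{i,k}\,b\,e=0$ for all $b\in\B$ and $|k|>Ca$.

Let $z$ be the supremum of the left supports of the operators $be$, $b\in\B$. Then $e\leq z$, which gives
\eqref{tail}, and $e_{i,k}z=0$ for $|k|>Ca$. So $b_i$ is bounded on $z\Hc$, and it preserves this space by
construction. Hence $z$ commutes with all $e_{i,k}$ and is central.
\end{proof}

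\begin{prop}\label{prop:typeI}
The von Neumann algebra $\M$ is of type {\rm I}.
\end{prop}

\begin{proof}
Suppose it is not. By Proposition~\ref{prop:bounded} there is a nonzero bounded central projection $z$ such that
$\M z$ is of type II. Each $b_iz$ has finite spectrum, so $\mathcal A=\B z$ is a weakly dense $*$-subalgebra of
$\M z$. For nonzero $a\in\mathcal A$ put
\begin{equation*}
H_a(D)=\dim W(\f_{\leq D})\,a.
\end{equation*}

We first describe the growth of $H_a$. Order $Q_+$ by degree and then lexicographically. Call the highest
nonzero homogeneous component of $x$ the leading term of $W(x)$. By \eqref{wick} the leading terms of the
elements of $\B$ which kill $a$ span a graded left ideal of $\f$. The quotient $\gr\B a$ by this ideal satisfies
$\dim(\gr\B a)_{\leq D}=H_a(D)$. A fixed polynomial in $b_i$ kills $\mathcal A$, and so a fixed power of $f_i$ kills
$\gr\B a$. By Lemma~\ref{lem:perp} the charges of $\gr\B a$ lie in an interval of length less than $S$, where $S$
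does not depend on $a$.

Apply Proposition~\ref{prop:growth} to $\gr\B a$. We get an integer $d=d(a)$ and elements $g_1,\dots,g_d$ of degrees
less than $hS$. By Lemma~\ref{lem:prod} the $W(g_j)$ commute. Comparing leading terms, we see that they generate a
polynomial algebra $\mathcal G$, and that $\B a$ contains a free $\mathcal G$-module of rank one. Hence
\begin{equation}\label{mult}
\kappa_d\leq\liminf_{D\to\infty}\frac{H_a(D)}{D^d},\qquad
\eta(a):=\limsup_{D\to\infty}\frac{H_a(D)}{D^d}<\infty,
\end{equation}
where $\kappa_d=1/(d!\,(hS)^d)$.

Let $d$ be the smallest value of $d(a)$, and let $\eta_0$ be the infimum of $\eta(a)$ over the elements with
$d(a)=d$. Fix such an $a$ with $\eta(a)<\eta_0+\kappa_d$. For $x\in\mathcal A$ the right multiplication by $xa$ is an
endomorphism $\psi_x$ of the $\B$-module $\B a$. These endomorphisms form an algebra. We claim that each nonzero
$\psi_x$ is injective. Otherwise $axa\ne0$, and the kernel contains a nonzero element $c\in W(\f_{\leq k})\,a$ for some $k$.
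Then
\begin{equation*}
H_a(D)\geq H_{axa}(D)+H_c(D-k).
\end{equation*}
By minimality $d(axa)=d(c)=d$. Now \eqref{mult} gives $\eta(a)\geq\eta_0+\kappa_d$, contrary to the choice of $a$.

Let $\mathcal F$ be the field of fractions of $\mathcal G$, and let $N$ be the dimension of
$\mathcal F\ot_{\mathcal G}\B a$ over $\mathcal F$. Counting monomials as in \eqref{mult} we find
$1\leq N\leq\eta(a)/\kappa_d$. An injective endomorphism stays injective after localization. So the algebra of the
$\psi_x$ embeds into the algebra of $N\times N$ matrices over $\mathcal F$. By the Amitsur--Levitzki theorem it is
annihilated by the standard polynomial ${\rm St}_{2N}$. That is,
\begin{equation}\label{pi}
a\,{\rm St}_{2N}(x_1a,\dots,x_{2N}a)=0
\end{equation}
for all $x_j\in\mathcal A$. The left hand side is weakly continuous in each variable, so \eqref{pi} holds for all
$x_j\in\M z$.

Choose a nonzero spectral projection $s$ of $a^*a$ for a set bounded away from $0$. Then $s=ya$ for some
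$y\in\M z$. Take $m_j\in s\M s$, put $x_j=m_jy$ in \eqref{pi} and multiply by $y$ from the left. We get
${\rm St}_{2N}(m_1,\dots,m_{2N})=0$. But $s\M s$ is of type II and so contains matrix algebras of every size. This is a
contradiction.
\end{proof}

In the following theorem the fiber over $\pi$ of an operator $a$ affiliated with $\M$ is denoted by $\pi(a)$.
Note that $\pi(P_\varpi)$ is determined by the representation $\pi$ of $\B$. It is the projection onto the vectors which,
for each $i$, are sums of eigenvectors of $\pi(b_i)$ with eigenvalues $\la_{i,k}$, $k\equiv\varpi_i$.

\begin{thm}\label{thm:pl}
There are a finite measure $\mu$ on a standard Borel space and a measurable family of pairwise inequivalent
finite-dimensional irreducible $*$-representations $\pi$ of $\B$ on this space such that
\begin{equation*}
\Hc\cong\int^\oplus\pi\ot\pi^*\,d\mu(\pi),
\end{equation*}
where $\B$ acts on the first factor. For any $\varpi\in\Pi$ and $x,y\in\f$ we have
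\begin{equation}\label{planch}
\langle x,y\rangle=\int\tr\pi\big(P_\varpi W(x)^*W(y)\big)\,d\mu(\pi).
\end{equation}
The trivial representation is an atom of $\mu$. Its mass is the inverse of the product \eqref{norm}.
\end{thm}

\begin{proof}
By Propositions~\ref{prop:trace} and \ref{prop:typeI}, $\M$ is a finite von Neumann algebra of type I on a separable
Hilbert space. So its central decomposition is a direct integral of matrix algebras. We normalize the measure by
$\tau(a)=\int\tr\pi(a)\,d\mu(\pi)$. Outside a null set, the matrices $\pi(b_i)$ satisfy the countably many relations of
$\B$, generate the fibers, and define pairwise inequivalent representations. The decomposition of $\Hc=L^2(\M,\tau)$
and formula \eqref{planch} now follow from Proposition~\ref{prop:trace}.

A functional on $\B$ which vanishes on all $b_i\B$ is a multiple of $\ve$. By \eqref{range} and
Theorem~\ref{thm:triv}, the common kernel of the $b_i$ in $\Hc$ is therefore spanned by $\Up\ot\varpi$ with $\varpi=0$.
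The projection of $\Omega$ to this line has squared norm $\|\Up\|^{-2}$.
\end{proof}

\subsection{Branching theorem}\label{subsec:br}

\begin{thm}\label{thm:br}
For every dominant integral weight $\La$ there is a unitary isomorphism
\begin{equation*}
\ov V(\La)\cong\int^\oplus\pi^{\oplus m_\La(\pi)}\,d\mu(\pi)
\end{equation*}
which takes the closure of each $b_i$ to the direct integral of the $\pi(b_i)$. For almost all $\pi$ we have
\begin{equation}\label{mbound}
m_\La(\pi)\leq\dim\Hom_\B(V(\La),\pi)\leq\dim\pi.
\end{equation}
Moreover, for almost all $\pi$ there is a number $R(\pi)$ such that
\begin{equation}\label{stable}
m_\La(\pi)=\rk\pi(P_{\ov\La})\qquad\text{if}\quad\langle\La,\al_i^\vee\rangle\geq R(\pi)\ \text{ for all }i.
\end{equation}
\end{thm}

\begin{proof}
Put $\varpi=\ov\La$ and let $T$ be the operator of Proposition~\ref{prop:emb}. Its domain is $L^2(\M,\tau)P_\varpi$. The
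operator $T^*T$ commutes with $\M$, so it is the right multiplication by a positive element
$t_\La\in P_\varpi\M P_\varpi$. The polar decomposition of $T$ identifies $\ov V(\La)$ with the closure of
$L^2(\M,\tau)\,t_\La$, compatibly with the spectral projections. Theorem~\ref{thm:pl} now gives the decomposition, with
\begin{equation*}
m_\La(\pi)=\rk\pi(t_\La).
\end{equation*}

The space $V(\La)$ has countable dimension and is dense in $\ov V(\La)$. So for almost all $\pi$, taking the fiber over
$\pi$ is a surjective $\B$-homomorphism $V(\La)\to\pi^{\oplus m_\La(\pi)}$. Since $V(\La)=\B v_\La$, we get \eqref{mbound}.

Finally, $t_\La\Omega=T^*v_\La$. By \eqref{dens},
\begin{equation*}
t_\La=P_\varpi+\sum_{\nu\ne0}q^{(\La,\nu)}\,W(\Up_\nu)P_\varpi
\end{equation*}
in $L^2(\M,\tau)$. We have $\sum_\nu q^{\deg\nu}\|\Up_\nu\|<\infty$. Hence the sum
$M(\pi)=\sum_{\nu\ne0}q^{\deg\nu}\|\pi(W(\Up_\nu))\|$ is finite for almost all $\pi$. If
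$\langle\La,\al_i^\vee\rangle\geq R\geq1$ for all $i$, then $(\La,\nu)\geq R\deg\nu$, and so
\begin{equation*}
\|\pi(t_\La)-\pi(P_\varpi)\|\leq q^{R-1}M(\pi).
\end{equation*}
For large $R$ this is less than $1$, which proves \eqref{stable}.
\end{proof}

A nonzero vector of $V(\La)$ has nonzero fibers on a set of positive measure. This gives a purely algebraic
consequence.

\begin{cor}
Every nonzero vector of $V(\La)$ has a nonzero image in some finite-dimensional irreducible quotient of the
$\B$-module $V(\La)$. \qed
\end{cor}

\begin{example}\label{ex:odd}
Let $\g=\sll_N$ with $N\geq3$, so that $\B$ is the orthogonal twisted $q$-Yangian. The operator $b_j$ changes the left
parity by $\ov\al_j\ne0$. So in a one-dimensional constituent of $\Hc$ all $b_j$ vanish and the parity is $0$. On the other
hand, for every weight $\nu$ of $V(\La)$ the sum of the components of $\ov\nu$ is the level of $\La$ modulo $2$. Thus at odd
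level, and in particular for the basic representation, almost all constituents in \eqref{main} have dimension greater
than one.
\end{example}

\subsection{Comments on the remaining questions}\label{subsec:com}

$\bullet$\quad We have not determined the support or the density of $\mu$. What is known explicitly is the mass
of the trivial representation, the spectral distribution \eqref{mass} of each generator, and the estimate
\eqref{tail}. A description in terms of Drinfeld polynomials would be desirable.

\medskip
\noindent
$\bullet$\quad We expect that the first inequality in \eqref{mbound} is an equality for all $\La$. The proof above
determines $m_\La(\pi)$ only in the range \eqref{stable}.

\medskip
\noindent
$\bullet$\quad The arguments use the split type from the Wick formula onward. For the symplectic twisted
$q$-Yangian the Fock space has to be replaced by a parabolic one, and we do not have an analog of
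Lemma~\ref{lem:prod}.

\end{document}
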